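\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\mc}{\mathcal}
\newcommand{\Cpi}{C_{\mathrm{pi}}}
\newcommand{\npi}[1]{\|#1\|_{\mathrm{pi}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Simple ultrapowers of Banach algebras]{Simple ultrapowers of Banach algebras, and a characterisation of the $L^p$ Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

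\begin{document}

\begin{abstract}
Daws and Horv\'ath showed that the $\ell^1$-completion of the Leavitt algebra is a purely infinite Banach $*$-algebra with no simple ultrapowers. We show that such failure is the rule, and we identify the exceptions. Among all completions of a Leavitt algebra satisfying a natural spreading condition, the ultrapowers are simple exactly for the $L^p$ Cuntz algebras, $1\le p\le\infty$. Among Banach $*$-algebra completions with contractive generators, they are simple only for the Cuntz $C^*$-algebra. For an arbitrary infinite-dimensional unital Banach algebra, we prove that a simple ultrapower is automatically purely infinite. We also answer two questions of Acuaviva, Horv\'ath and Kania: if $X$ is the $\ell^2$-sum of James spaces, then the unique simple quotient of $\mc B(X)$ is purely infinite but has no simple ultrapowers. Finally, the ultrapowers of the Daws--Horv\'ath algebra have $2^{\mathfrak c}$ closed ideals of square zero, and the algebra itself is not weakly amenable.
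\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
This paper concerns the question of when pure infiniteness of a Banach algebra survives passage to an ultrapower. A unital Banach algebra other than $\mathbb C$ is \emph{purely infinite} if each non-zero element $a$ admits a factorisation $bac=1$. For $C^*$-algebras this property always passes to ultrapowers. The main theorem of Daws and Horv\'ath \cite{dh} is that for Banach $*$-algebras it need not: the $\ell^1$-completion $\mc Q_2$ of the Leavitt algebra $L_2$ (denoted there by $\mc A/\mc J$) is purely infinite, while its ultrapowers are not simple.

Many other completions of the Leavitt algebras $L_d$ are purely infinite. This was proved by Phillips \cite{p1,p2} for his $L^p$ Cuntz algebras $\mc O_d^p$, and Bardadyn, Kwa\'sniewski and McKee \cite{bkm} have since given criteria which apply to general Banach algebras of \'etale groupoids. We would like to know which completions have simple ultrapowers. For a unital Banach algebra $\mc B$, consider the following conditions, the last of which makes sense when $\mc B$ is a completion of $L_d$.
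\begin{enumerate}
\item[(P1)] The ultrapower $(\mc B)_{\mc U}$ is purely infinite.
\item[(P2)] The ultrapower $(\mc B)_{\mc U}$ is simple.
\item[(P3)] Every non-zero continuous homomorphism from $\mc B$ to a Banach algebra is bounded below.
\item[(P4)] The identity map of $L_d$ extends to an isomorphism of Banach algebras $\mc B\cong\mc O_d^p$, for some $p\in[1,\infty]$.
\end{enumerate}
In \cite{dh} it is shown that (P1)$\Rightarrow$(P2)$\Rightarrow$(P3), and that (P3) fails for $\mc Q_2$. We determine all the implications between these conditions.

In Section~\ref{s:simple} we prove that (P2)$\Rightarrow$(P1) for \emph{every} infinite-dimensional unital Banach algebra (Theorem~\ref{t:dichotomy}). For $C^*$-algebras this is well known; see \cite[Proposition~6.2.6]{ror}. We then turn to algebras of operators. Acuaviva, Horv\'ath and Kania \cite[Questions~6.3 and~6.4]{ahk} recently asked whether the Daws--Horv\'ath phenomenon can occur for the simple quotient of $\mc B(X)$, where $X$ has the primary factorisation property, or even its uniform version. Theorem~\ref{t:james} answers both questions positively.

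Section~\ref{s:leavitt} contains the main result, Theorem~\ref{t:main}. We call a completion of $L_d$ \emph{spreading} if the norm of $\sum_j\lambda_js_{u_j}$, for incomparable words $u_j$ in lexicographic order, depends on the words only up to a uniform constant. This covers $\mc Q_d$, the algebras $\mc O_d^p$, and the analogous algebras on all symmetric sequence spaces. For spreading completions, all four conditions are equivalent. The same holds for Banach $*$-algebra completions with contractive generators, and then $p=2$. The implication (P4)$\Rightarrow$(P1), left undecided in \cite{dh}, is the easy part. The substance is the converse, where the exponent $p$ is produced by Krivine's theorem. Theorem~\ref{t:sharp} shows that a hypothesis is needed: both (P3)$\Rightarrow$(P2) and (P1)$\Rightarrow$(P4) fail for general purely infinite completions of $L_2$, even with contractive generators.

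In Section~\ref{s:l1} we return to $\mc Q_d$. We compute its factorisation constants exactly, and show that its ultrapowers are not even semiprime: they have $2^{\mathfrak c}$ closed ideals of square zero, though only one maximal ideal (Theorem~\ref{t:ideals}). We also answer the closing question of \cite{dh}, by showing that $\mc Q_d$ is not amenable (Theorem~\ref{t:amenable}).

\subsection{Purely infinite algebras and ultrapowers}
All scalars are complex, ideals are two-sided, and $\|1\|=1$ in a unital Banach algebra. Throughout, $\mc U$ is a non-principal ultrafilter on $\mathbb N$, and $(\mc B)_{\mc U}$ is the quotient of $\ell^\infty(\mc B)$ by the sequences which tend to $0$ along $\mc U$. The proofs apply to any countably incomplete ultrafilter, on replacing the index $n$ by a function which tends to infinity along it.

Following \cite{dh}, for $a$ in a unital Banach algebra $\mc B$ we put
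\[ \Cpi(a)=\inf\{\|b\|\|c\| : b,c\in\mc B,\ bac=1\},\qquad \mc M_{\mc B}=\{a\in\mc B:\Cpi(a)=\infty\}, \]
where $\inf\emptyset=\infty$. We use the following two facts.

\begin{proposition}[{\cite[Propositions~2.2 and~2.8]{dh}}]\label{p:dh}
Let $\mc B\not\cong\mathbb C$ be a unital Banach algebra.
\begin{enumerate}
\item Condition \textup{(P1)} holds if and only if $\Cpi$ is bounded on the unit sphere of $\mc B$.
\item Condition \textup{(P2)} implies \textup{(P3)}.
\end{enumerate}
\end{proposition}

\section{Simple ultrapowers}\label{s:simple}

\subsection{A dichotomy}
Let $\mc B$ be a unital Banach algebra, and suppose throughout this subsection that $\mc D=(\mc B)_{\mc U}$ is simple. For non-zero $a\in\mc D$, let $\ell(a)$ be the least $n$ such that $1=\sum_{j=1}^nb_jac_j$ for some $b_j,c_j\in\mc D$. We show that $\ell$ is bounded, and then that any bound can be halved.

\begin{lemma}\label{l:saturation}
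\begin{enumerate}
\item The function $\ell$ is bounded on $\mc D\setminus\{0\}$.
\item If $z\in\mc D$ and $\inf\{\|zy\|:y\in\mc D,\ \|y\|=1\}=0$, then $zy=0$ for some non-zero $y\in\mc D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that there is $n$ such that each norm-one $a\in\mc B$ satisfies $1=\sum_{j=1}^nb_jac_j$ with all $\|b_j\|,\|c_j\|\le n$. Otherwise, choose for each $n$ a norm-one $a_n$ for which this fails. As $\mc D$ is simple, there are $k$ and bounded sequences $(b_{j,n})_n$, $(c_{j,n})_n$ with
\[ \Big\|1-\sum_{j=1}^kb_{j,n}a_nc_{j,n}\Big\|<\frac12 \]
for infinitely many $n$. For these $n$ the sum has an inverse of norm at most $2$. Multiplying by it contradicts the choice of $a_n$ once $n$ is large. This proves the claim, and applying it coordinatewise gives $\ell\le n$.

(2) Let $(z_n)$ represent $z$, and set $m_n=\inf\{\|z_ny\|:y\in\mc B,\ \|y\|=1\}$. A norm-one $y\in\mc D$ is represented by norm-one elements, so $\lim_{\mc U}m_n\le\|zy\|$. Hence $\lim_{\mc U}m_n=0$. Choose norm-one $y_n$ with $\|z_ny_n\|\le m_n+1/n$, and let $y$ be the class of $(y_n)$.
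\end{proof}

The next lemma takes the place of Glimm's halving lemma for $C^*$-algebras.

\begin{lemma}\label{l:halving}
If $\mc D$ is infinite-dimensional, then for each non-zero $a\in\mc D$ there are $b,c\in\mc D$ with $ba\ne0$, $ac\ne0$ and $bac=0$.
\end{lemma}

\begin{proof}
Suppose that this fails for $a$. We first show that
\begin{equation}\label{e:eigen}
\text{if $z\in a\mc D$ has positive spectral radius, then $za=\lambda a$ for some $\lambda\ne0$.}
\end{equation}
Let $\lambda$ be a point of largest modulus in the spectrum of $z$. Then $b=z-\lambda1$ lies in the boundary of the group of invertible elements, so $\inf_{\|y\|=1}\|by\|=0$. By Lemma~\ref{l:saturation}(2) there is $y\ne0$ with $by=0$. Now $y=\lambda^{-1}zy$ has the form $ac$. Thus $bac=0$ and $ac\ne0$, so our assumption forces $ba=0$. This proves \eqref{e:eigen}.

Being simple and unital, $\mc D$ has zero Jacobson radical, so some element of $a\mc D$ has positive spectral radius. By \eqref{e:eigen} and rescaling, there is $x$ with $axa=a$. Then $e=ax$ is a non-zero idempotent. If $z\in e\mc De$ and $\mu>\|z\|$, then $z+\mu e$ lies in $a\mc D$ and has positive spectral radius. Hence $(z+\mu e)a=\lambda a$ for some $\lambda$, and multiplying on the right by $x$ gives $z\in\mathbb Ce$. So $e\mc De=\mathbb Ce$.

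Write $1=\sum_jb_jec_j$, a finite sum. Each $y\in\mc D$ equals $\sum_{j,k}b_j(ec_jyb_ke)c_k$, and so lies in the span of the elements $b_jec_k$. This makes $\mc D$ finite-dimensional, a contradiction.
\end{proof}

\begin{theorem}\label{t:dichotomy}
Let $\mc B$ be a unital Banach algebra such that $(\mc B)_{\mc U}$ is simple. Then either $\mc B\cong M_n(\mathbb C)$ for some $n$, or both $(\mc B)_{\mc U}$ and $\mc B$ are purely infinite.
\end{theorem}

\begin{proof}
If $\mc B$ is finite-dimensional then $\mc B\cong\mc D$ is a matrix algebra. Otherwise, let $n$ be the maximum of $\ell$, and let $m=\lceil n/2\rceil$. Given a non-zero $a\in\mc D$, take $b,c$ as in Lemma~\ref{l:halving}. By simplicity there is $r\in\mc D$ with $a'=(ba)r(ac)\ne0$. Then $1$ is a sum of $2m$ terms of the form $xa'y$. Each term factors through $ba$ and also through $ac$, so we may write
\[ 1=\sum_{j=1}^m\big(x_j\,ba\,y_j+x_j'\,ac\,y_j'\big). \]
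Since $bac=0$, for $\varepsilon>0$ we have
\[ \sum_{j=1}^m(x_jb+\varepsilon x_j')\,a\,(y_j+\varepsilon^{-1}cy_j')=1+\varepsilon\sum_{j=1}^mx_j'ay_j. \]
The right-hand side is invertible for small $\varepsilon$, so $\ell(a)\le m$. Hence $n\le\lceil n/2\rceil$, that is, $n=1$. Thus $\mc D$ is purely infinite, and so is $\mc B$, by Proposition~\ref{p:dh}(1).
\end{proof}

\subsection{An algebra of operators with no simple ultrapowers}
A Banach space $X$ has the \emph{uniform primary factorisation property} if $\min\{\Cpi(T),\Cpi(I_X-T)\}$ is bounded as $T$ ranges over $\mc B(X)$; see \cite{ahk}.

Let $J$ be the James space \cite{james}, realised as the completion of $c_{00}$ in the norm
\[ \Big\|\sum_n\alpha_ne_n\Big\|=\sup\Big(\sum_j\Big|\sum_{n\in F_j}\alpha_n\Big|^2\Big)^{1/2}, \]
the supremum being over finite families of disjoint intervals $F_j\subseteq\mathbb N$. Put $X=\ell^2(J)$. Since $\dim J^{**}/J=1$, we have $X^{**}/X=\ell^2$ isometrically. Each $T\in\mc B(X)$ therefore induces an operator $R(T)\in\mc B(\ell^2)$. The map $R$ is a contractive unital homomorphism, whose kernel consists of the weakly compact operators. If a scalar matrix $S$ defines a bounded operator $S\otimes I_J$ on $X$, then $R(S\otimes I_J)=S$.

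Gonz\'alez, Saksman and Tylli \cite[Theorem~2.6]{gst} showed that the range of $R$ is not closed, and this suggests the choice of $X$. We shall work with the composition
\[ \Theta\colon\mc B(X)\to\mc B(\ell^2)/\mc K(\ell^2) \]
of $R$ with the quotient map. The first step is a standard convex block argument.

\begin{lemma}\label{l:james}
Let $W$ be a weakly compact operator from $J$ to a Banach space, and let $\varepsilon>0$. There are $U,V\in\mc B(J)$ with $UV=I_J$, $\|U\|\le1$, $\|V\|\le2$ and $\|WV\|\le\varepsilon$.
\end{lemma}

\begin{proof}
A subsequence of $(We_k)$ converges weakly, say to $y$. By Mazur's theorem there are successive finite intervals $F_0,F_1,\dots$ partitioning $\mathbb N$, and convex combinations $u_n$ of $\{e_k:k\in F_n\}$, with $\|Wu_n-y\|\le2^{-n-1}\varepsilon$. For $n\ge1$ put $Ve_n=u_n-u_0$, and put $Ue_k=e_n$ for $k\in F_n$. For $k\in F_0$ put $Ue_k=0$. Then $\|U\|\le1$ and $UVe_n=e_n$.

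Let $x=\sum\alpha_ne_n\in c_{00}$. The vector $\sum\alpha_nu_n$ is a convex combination of vectors $\sum\alpha_ne_{k_n}$ with $k_n\in F_n$, each of norm $\|x\|$. Also $|\sum\alpha_n|\le\|x\|$ and $|\alpha_n|\le\|x\|$. Hence $\|Vx\|\le2\|x\|$, and
\[ \|WVx\|=\Big\|\sum_n\alpha_n(Wu_n-y)-\Big(\sum_n\alpha_n\Big)(Wu_0-y)\Big\|\le\varepsilon\|x\|.\qedhere \]
\end{proof}

\begin{theorem}\label{t:james}
The space $X=\ell^2(J)$ has the uniform primary factorisation property, and $\mc M_{\mc B(X)}=\Ker\Theta$. The algebra $\mc B(X)/\mc M_{\mc B(X)}$ is purely infinite, and its ultrapowers are not simple.
\end{theorem}

\begin{proof}
We first prove that
\begin{equation}\label{e:james}
\Cpi(T)\le2/\|\Theta(T)\|\qquad(T\in\mc B(X)\setminus\Ker\Theta).
\end{equation}
By homogeneity it suffices to show that $\Cpi(T)\le2$ when $\|\Theta(T)\|>1$. Let $S=R(T)$ and $0<\varepsilon<1$. Every compression of $S$ to a tail of $\ell^2$ has norm greater than $1$. So we can recursively choose $\xi_n,\eta_n$ in the unit ball of $\ell^2$, supported in the $n$th of a sequence of successive finite intervals, such that
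\[ (S\xi_n|\eta_n)=1,\qquad\sum_{m\ne n}|(S\xi_n|\eta_m)|<\varepsilon. \]
Let $C$ be the matrix with columns $\xi_n$, and $B$ the matrix with rows $\overline{\eta_n}$. As the supports are disjoint, $B\otimes I_J$ and $C\otimes I_J$ are contractions. Moreover $BSC=I+Z$, where $\|Z\otimes I_J\|<\varepsilon$. The operator
\[ T_1=(I_X+Z\otimes I_J)^{-1}(B\otimes I_J)T(C\otimes I_J) \]
has $R(T_1)=I$, so $W=T_1-I_X$ is weakly compact. Apply Lemma~\ref{l:james}, with $2^{-k}\varepsilon$, to the restriction of $W$ to the $k$th summand of $X$, and take direct sums. This gives $U,V\in\mc B(X)$ with $\|U\|\|V\|\le2$ and $\|UT_1V-I_X\|\le\varepsilon$. Thus $\Cpi(T)\le2(1-\varepsilon)^{-2}$, and \eqref{e:james} follows.

Since $\Theta$ is unital, \eqref{e:james} gives $\mc M_{\mc B(X)}=\Ker\Theta$ and $\min\{\Cpi(T),\Cpi(I_X-T)\}\le4$. The quotient is not $\mathbb C$, as the projection onto the even summands gives a non-trivial idempotent in it. So it is purely infinite.

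By Proposition~\ref{p:dh}(2), it remains to show that the homomorphism induced by $\Theta$ on the quotient is not bounded below. Suppose that an operator $T$ on $\ell^2_n(J)$ induces the $n\times n$ matrix $S$. The entries of $T-S\otimes I_J$ together form a weakly compact operator $J\to J^{n^2}$. Take $U,V$ for this operator from Lemma~\ref{l:james}. Then $(I\otimes U)T(I\otimes V)\to S\otimes I_J$ as $\varepsilon\to0$, and so
\begin{equation}\label{e:block}
\|S\otimes I_J\|\le2\|T\|.
\end{equation}
Now let $T_S\in\mc B(X)$ be the direct sum of infinitely many copies of $S\otimes I_J$. If $T-T_S\in\Ker\Theta$, then the $n\times n$ diagonal blocks of $R(T)$ converge to $S$. Applying \eqref{e:block} to the diagonal blocks of $T$, we obtain
\[ \|T_S+\Ker\Theta\|\ge\tfrac12\|S\otimes I_J\|,\qquad\text{while}\qquad\|\Theta(T_S)\|=\|S\|. \]
A Banach space $Y$ for which $\|S\otimes I_Y\|/\|S\|$ is bounded over all non-zero square matrices $S$ is isomorphic to a Hilbert space; see \cite[Theorem~2.4]{pisier}. As $J$ is not reflexive, this ratio is unbounded for $Y=J$, as required.
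\end{proof}

\section{Completions of the Leavitt algebra}\label{s:leavitt}

\subsection{Preliminaries}
Fix $d\ge2$. The Leavitt algebra $L_d$ is the universal unital $*$-algebra with generators $s_1,\dots,s_d$ and relations $s_i^*s_j=\delta_{ij}1$ and $\sum_is_is_i^*=1$. It is simple, so its non-zero representations are faithful. For a word $u=u_1\cdots u_n$ in the letters $1,\dots,d$ we write $|u|=n$ and $s_u=s_{u_1}\cdots s_{u_n}$, with $s_\emptyset=1$. The \emph{monomials} $s_us_v^*$ span $L_d$, and a product of monomials is a monomial or zero.

Two words are \emph{incomparable} if neither is a prefix of the other. We write $u<v$ if $u,v$ are incomparable and $u$ precedes $v$ lexicographically. A \emph{column} with \emph{coefficients} $\lambda=(\lambda_1,\dots,\lambda_n)\in\mathbb C^n$ is an element $\sum_j\lambda_js_{u_j}$, where $u_1<\dots<u_n$ are words.

\begin{definition}
A \emph{completion} of $L_d$ is a unital Banach algebra containing $L_d$ as a dense subalgebra. It is \emph{contractive} if $\|s_i\|,\|s_i^*\|\le1$ for all $i$. It is \emph{spreading} if there is $K\ge1$ such that $\|c\|\le K\|c'\|$ whenever $c,c'$ are columns with the same coefficients.
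\end{definition}

Fix an infinite word $\omega$ which is not eventually periodic, and write $\omega=w_N\omega_{>N}$, where $|w_N|=N$. Let $\Omega$ be the countable set of all infinite words $u\omega_{>N}$, with $u$ a finite word and $N\ge0$. Then $L_d$ acts on $c_{00}(\Omega)$ by
\[ s_ie_y=e_{iy},\qquad s_i^*e_{jy}=\delta_{ij}e_y\qquad(y\in\Omega). \]
This is a $*$-representation for the usual inner product $(\cdot|\cdot)$. For $1\le p\le\infty$ and $a\in L_d$, let $\|a\|_p$ be the operator norm of $a$ for the $\ell^p$-norm, and let $\mc O_d^p$ be the corresponding completion. For $p<\infty$ this is Phillips's algebra, by the uniqueness theorem for spatial representations \cite[Theorem~8.7]{p1}. In particular $\mc O_d^2$ is the Cuntz algebra. A column $c$ with coefficients $\lambda$ satisfies
\begin{equation}\label{e:pcolumn}
\|c\|_p=\|\lambda\|_p,\qquad\|c^*\|_p\le\|\lambda\|_{p'}\qquad(1/p+1/p'=1),
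\end{equation}
by disjointness of supports and H\"older's inequality. So the completions $\mc O_d^p$ are contractive and spreading, and their norms are pairwise inequivalent.

The Daws--Horv\'ath algebra $\mc Q_d$ is the completion for the norm
\[ \|a\|=\inf\Big\{\sum_j|\lambda_j| : a=\sum_j\lambda_js_{u_j}s_{v_j}^*\Big\}. \]
It is contractive, with isometric involution. Its norm dominates $\|\cdot\|_1$, so a column with coefficients $\lambda$ has norm $\|\lambda\|_1$. Thus $\mc Q_d$ is also spreading.

\subsection{Columns, and a formula for $\Cpi$}
Let $\xi=\sum_j\lambda_je_{y_j}\in c_{00}(\Omega)$, with the $y_j$ distinct. For large $N$ we can write $y_j=u_j\omega_{>N}$. The word $u_j$ is unique, as $\omega$ is not eventually periodic, and $|u_j|-N$ does not depend on $N$. Put
\[ c_N(\xi)=\sum_j\lambda_js_{u_j}. \]
Then $c_N(\xi)e_{\omega_{>N}}=\xi$ and $c_N(e_\omega)=s_{w_N}$. For large $N$ the $u_j$ are pairwise incomparable, so $c_N(\xi)$ is a column whose coefficients list the entries of $\xi$. The following lemma is a form of Cuntz's technique of compressing by aperiodic words \cite{cuntz}.

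\begin{lemma}\label{l:columns}
Let $a\in L_d$ and $\xi,\eta\in c_{00}(\Omega)$. For all large $N$,
\[ a\,c_N(\xi)=c_N(a\xi)\qquad\text{and}\qquad c_N(\eta)^*a\,c_N(\xi)=(a\xi|\eta)1. \]
\end{lemma}

\begin{proof}
The first identity is clear when $a$ is $s_i$ or $s_i^*$ and $\xi=e_y$. It follows in general by linearity and induction on the length of a monomial. For the second, note that $c_N(e_z)^*c_N(e_y)=\delta_{yz}1$ for large $N$, since $s_v^*s_u=0$ for incomparable $u,v$.
\end{proof}

Put $\varphi(a)=(ae_\omega|e_\omega)$ for $a\in L_d$. By the lemma, $s_{w_N}^*as_{w_N}=\varphi(a)1$ for large $N$. If $\mc B$ is a contractive completion, it follows that $\varphi$ extends to a norm-one functional on $\mc B$, and that
\begin{equation}\label{e:excise}
s_{w_N}^*as_{w_N}\to\varphi(a)1\qquad(a\in\mc B).
\end{equation}
We then define a seminorm on $\mc B$ by
\[ \npi{a}=\sup\{|\varphi(bac)|:\|b\|,\|c\|\le1\}. \]
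Clearly $\npi{1}=1$, $\npi{a}\le\|a\|$ and $\npi{bac}\le\|b\|\npi{a}\|c\|$.

\begin{proposition}\label{p:formula}
Let $\mc B$ be a contractive completion of $L_d$. Then $\Cpi(a)=1/\npi{a}$ for all $a\in\mc B$. The classes of the sequences $(a_n)$ with $\lim_{\mc U}\npi{a_n}=0$ form the unique maximal ideal of $(\mc B)_{\mc U}$, and the quotient by this ideal is purely infinite.
\end{proposition}

\begin{proof}
If $bac=1$ then $1\le\|b\|\npi{a}\|c\|$. Conversely, suppose that $\|b\|,\|c\|\le1$ and $\lambda=\varphi(bac)\ne0$. By \eqref{e:excise}, $z_N=s_{w_N}^*bacs_{w_N}\to\lambda1$, and so $\Cpi(a)\le\lim_N\|z_N^{-1}\|=1/|\lambda|$. This proves the formula.

The stated set is a proper closed ideal, and by the formula $1$ factors through every element outside it. The quotient contains a copy of $L_d$, so it is not $\mathbb C$.
\end{proof}

\begin{corollary}\label{c:Op}
In $\mc O_d^p$ we have $\Cpi(a)=1/\|a\|$ for all $a\ne0$.
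\end{corollary}

\begin{proof}
For $a\in L_d$, Lemma~\ref{l:columns} and \eqref{e:pcolumn} give $|(a\xi|\eta)|\le\|\eta\|_{p'}\npi{a}\|\xi\|_p$. So $\npi{a}=\|a\|$ on $L_d$, and hence on $\mc O_d^p$.
\end{proof}

\subsection{The completions with simple ultrapowers}
For finite scalar sequences $\lambda=(\lambda_1,\dots,\lambda_n)$ and $x$, let $\lambda\otimes x$ be the concatenation $(\lambda_1x,\dots,\lambda_nx)$. We need the following form of Krivine's theorem \cite{krivine}. The argument is essentially that of Lemberg \cite{lemberg}. We include it because we require complex scalars and identical blocks, and have no unconditionality.

\begin{lemma}\label{l:krivine}
Let $\nu$ be a norm on $c_{00}$ which is unchanged by inserting zeros into a sequence. There are $p\in[1,\infty]$ and finite sequences $x_k$ such that $\nu(\lambda\otimes x_k)\to\|\lambda\|_p$ for every finite sequence $\lambda$.
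\end{lemma}

\begin{proof}
Say that $\nu'$ is \emph{derived} from $\nu$ if $\nu'(\lambda)=\lim_k\nu(\lambda\otimes x_k)$ for all $\lambda$, where $\nu(x_k)=1$. The seminorms dominated by $\|\cdot\|_1$ form a compact metrisable space under pointwise convergence. So every normalised sequence $(x_k)$ has a subsequence which defines a derived seminorm. This seminorm is unchanged by inserting zeros, and has $\nu'(1)=1$. Since $\otimes$ is associative, a diagonal argument shows that being derived is transitive. We derive an $\ell^p$-norm in two steps.

\emph{Step 1.} Fix $\theta$ of modulus one which is not a root of unity, and put $\Delta x=(0,\theta x)-(x,0)$. We claim that $\inf\{\nu(\Delta x):\nu(x)=1\}=0$. Let $z_n=(\theta,\theta^2,\dots,\theta^n)$. Then $\nu(\Delta z_n)\le2\nu(1)$, which proves the claim if $\nu(z_n)$ is unbounded. If instead $\nu(z_n)\le M$ for all $n$, consider
\[ x=\big(\theta^k\min\{k,2n-k\}/n\big)_{k=1}^{2n-1}. \]
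Here $\Delta x=n^{-1}(-z_n,\theta^nz_n)$, so $\nu(\Delta x)\le2M/n$. Inserting a zero just before, or just after, the $n$th entry of $x$ and subtracting shows that $2\nu(x)\ge\nu(1,-1)>0$. The claim follows.

Derive $\nu_1$ from $\nu$ using vectors with $\nu(\Delta x_k)\to0$. Then $\nu_1$ is unchanged when one entry is multiplied by $\theta$, and hence, by continuity, by any scalar of modulus one. So $\nu_1$ depends only on the moduli of the entries, and by convexity it is non-decreasing in each of them. In particular $\nu_1\ge\|\cdot\|_\infty$. Seminorms derived from $\nu_1$ inherit these properties.

\emph{Step 2.} Let $Y$ be the completion of $c_{00}(\mathbb Q\cap[0,1))$ under $\nu_1$, where the entries of a vector are listed in the order of $\mathbb Q$. Define $T_me_q=\sum_{j=0}^{m-1}e_{(q+j)/m}$. Thus $T_mx$ consists of $m$ consecutive copies of $x$, and we have $\|T_m\|\le m$ and $T_mT_n=T_{mn}$. Finitely many commuting operators on a non-zero complex Banach space have non-empty joint approximate point spectrum \cite{sz}. By a diagonal argument, there are scalars $\alpha_m$ and finitely supported unit vectors $x_k\in Y$ with $\|T_mx_k-\alpha_mx_k\|\to0$ for every $m$.

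Derive $\nu_2$ from $\nu_1$ using these vectors. Then $\nu_2$ is unchanged when $m$ consecutive entries equal to $t$ are replaced by the single entry $|\alpha_m|t$. In particular $f(m)=|\alpha_m|$ is the $\nu_2$-norm of a string of $m$ ones. So $f$ is non-decreasing, $f(mn)=f(m)f(n)$, and $1\le f(m)\le m$. Comparing powers of $m$ with powers of $2$ gives $f(m)=m^{1/p}$ for some $p\in[1,\infty]$. If $p=\infty$, monotonicity gives $\nu_2=\|\cdot\|_\infty$. If $p<\infty$, then
\[ \nu_2(m_1^{1/p},\dots,m_n^{1/p})=(m_1+\dots+m_n)^{1/p}\qquad(m_1,\dots,m_n\in\mathbb N), \]
so $\nu_2=\|\cdot\|_p$ by homogeneity and continuity.
\end{proof}

\begin{proposition}\label{p:dominate}
Let $\mc B$ be a completion of $L_d$.
\begin{enumerate}
\item If $\mc B$ is spreading with constant $K$, there is $p\in[1,\infty]$ such that $\|a\|_p\le K^2\|a\|$ for all $a\in L_d$.
\item If $\mc B$ is contractive, then $\|a\|_2^2\le\|a^*\|\|a\|$ for all $a\in L_d$.
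\end{enumerate}
\end{proposition}

\begin{proof}
(1) Define
\[ \nu(\lambda_1,\dots,\lambda_n)=\lim_{k_1\to\mc U}\cdots\lim_{k_n\to\mc U}\Big\|\sum_{j=1}^n\lambda_js_2^{k_j}s_1\Big\|. \]
This is unchanged by inserting zeros. The sum is a column when $k_1<\dots<k_n$, so $K^{-1}\nu(\lambda)\le\|c\|\le K\nu(\lambda)$ for every column $c$ with coefficients $\lambda$. In particular $\nu$ is a norm. Take $p$ and $(x_k)$ from Lemma~\ref{l:krivine}, and let $g_k$ be a column with coefficients $x_k$.

Let $a\in L_d$ and $\xi\in c_{00}(\Omega)$. Fix $N$ so large that $c_N(\xi)$ and $ac_N(\xi)=c_N(a\xi)$ are columns, with coefficients $\lambda$ and $\mu$, say. Then $c_N(\xi)g_k$ and $ac_N(\xi)g_k$ are columns with coefficients $\lambda\otimes x_k$ and $\mu\otimes x_k$. Hence
\[ \nu(\mu\otimes x_k)\le K\|ac_N(\xi)g_k\|\le K^2\|a\|\,\nu(\lambda\otimes x_k). \]
Letting $k\to\infty$ gives $\|a\xi\|_p\le K^2\|a\|\|\xi\|_p$.

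(2) Let $h=a^*a$, and let $\xi\in c_{00}(\Omega)$ have $\|\xi\|_2=1$. Write $\xi=ce_\omega$ with $c\in L_d$. If $m$ is a power of $2$, repeated use of the Cauchy--Schwarz inequality gives
\[ \|a\xi\|_2^{2m}\le(h^m\xi|\xi)=\varphi(c^*h^mc)\le\|c^*\|\|c\|\|h\|^m. \]
Take $m$th roots and let $m\to\infty$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $\mc B$ be a completion of $L_d$. Suppose that either
\begin{enumerate}
\item[(a)] $\mc B$ is spreading; or
\item[(b)] $\mc B$ is contractive, and the involution of $L_d$ is continuous for the norm of $\mc B$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(P1)] $(\mc B)_{\mc U}$ is purely infinite;
\item[(P2)] $(\mc B)_{\mc U}$ is simple;
\item[(P3)] every non-zero continuous homomorphism from $\mc B$ to a Banach algebra is bounded below;
\item[(P4)] the identity map of $L_d$ extends to an isomorphism of Banach algebras $\mc B\cong\mc O_d^p$, for some $p\in[1,\infty]$.
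\end{enumerate}
The exponent $p$ is unique, and in case \textup{(b)} it equals $2$.
\end{theorem}

\begin{proof}
Purely infinite algebras are simple, so (P1)$\Rightarrow$(P2), and (P2)$\Rightarrow$(P3) is Proposition~\ref{p:dh}(2). By Proposition~\ref{p:dominate}, the identity of $L_d$ extends to a continuous homomorphism $\mc B\to\mc O_d^p$ for some $p$, with $p=2$ in case (b). It has dense range, so under (P3) it is an isomorphism. Finally, boundedness of $\Cpi$ on the unit sphere is invariant under isomorphism, so (P4)$\Rightarrow$(P1) follows from Corollary~\ref{c:Op} and Proposition~\ref{p:dh}(1). Uniqueness of $p$ follows from \eqref{e:pcolumn}.
\end{proof}

The algebra $\mc Q_d$ satisfies (b), and its columns have the $\ell^1$-norm rather than the $\ell^2$-norm. So we recover the result of \cite{dh} that its ultrapowers are not simple. Here are two further families; the second consists of $L^P$-operator algebras in the sense of \cite{bkm}.

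\begin{corollary}
\begin{enumerate}
\item Let $\|\cdot\|_E$ be a norm on $c_{00}(\Omega)$ which is invariant under permutations and depends only on the moduli of the entries. The completion of $L_d$ in the associated operator norm is purely infinite. Its ultrapowers are simple if and only if $\|\cdot\|_E$ is equivalent to an $\ell^p$-norm, $1\le p\le\infty$.
\item Let $\emptyset\ne P\subseteq[1,\infty]$. The completion of $L_d$ in the norm $\sup_{p\in P}\|\cdot\|_p$ is purely infinite. Its ultrapowers are simple if and only if $P$ is a singleton.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases, the elements $\sum_js_{u_j}s_{v_j}^*$ with $u_1<\dots<u_n$ and $v_1<\dots<v_n$ act as partial permutations, and so are contractions. Such an element carries $\sum_j\lambda_js_{v_j}$ to $\sum_j\lambda_js_{u_j}$. Hence the completions are contractive and spreading. A non-zero element $a$ has a non-zero matrix entry, and each matrix entry is $\varphi(bac)$ for some monomials $b,c$. So the completions are purely infinite by Proposition~\ref{p:formula}.

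The ``if'' statements follow from Theorem~\ref{t:main}. Suppose that the ultrapowers are simple. In (1), the operator norm is then equivalent to some $\|\cdot\|_p$. For large $N$ we have $\xi=c_N(\xi)e_{\omega_{>N}}$ and $c_N(\eta)^*\xi=(\xi|\eta)e_{\omega_{>N}}$. By \eqref{e:pcolumn} there is a constant $C$ with $\|\xi\|_E\le C\|\xi\|_p$ and $|(\xi|\eta)|\le C\|\eta\|_{p'}\|\xi\|_E$ for all $\xi,\eta$, as required. In (2), condition (P3) makes the norms $\|\cdot\|_p$, $p\in P$, all equivalent, so $P$ is a singleton.
\end{proof}

\subsection{Contractivity alone does not suffice}
Let $d=2$ and $\theta=2^{-1/2}$, and put $h_1=\theta(s_1+s_2)$ and $h_2=\theta(s_1-s_2)$. Then $h_i^*h_j=\delta_{ij}1$, while $h_i^*s_j$ and $s_j^*h_i$ equal $\pm\theta1$. Fix a non-increasing sequence $\beta=(\beta_n)_{n\ge0}$ with limit $1$, such that $\gamma:=\theta\beta_0<1$.

An \emph{$n$-test} is a finite, possibly empty, product of the letters $s_1^*,s_2^*,h_1^*,h_2^*$, weighted as follows: if the $j$th $h$-letter from the right is $h_2^*$, it is multiplied by $\beta_{n+j-1}$. The \emph{length} of a test $\rho$ is its number of letters, and its \emph{height} $k(\rho)$ is its number of $h$-letters. For $\xi\in c_{00}(\Omega)$ and $n\ge0$ define
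\[ |\xi|_n=\sup\{\|\rho\xi\|_\infty:\rho\text{ an $n$-test}\}. \]
Each weighted letter is a contraction on $\ell^1(\Omega)$, so $\|\xi\|_\infty\le|\xi|_n\le\|\xi\|_1$. Splitting off the right-most letter, and using $\|\xi\|_\infty=\max_i\|s_i^*\xi\|_\infty$, gives
\begin{equation}\label{e:rec}
|\xi|_n=\max\big\{|s_1^*\xi|_n,\ |s_2^*\xi|_n,\ |h_1^*\xi|_{n+1},\ \beta_n|h_2^*\xi|_{n+1}\big\}.
\end{equation}
By iteration, for each $l\ge0$,
\begin{equation}\label{e:iter}
|\xi|_n=\max\{|\rho\xi|_{n+k(\rho)}:\rho\text{ an $n$-test of length }l\}.
\end{equation}
The weights of one product of letters, taken as an $n$-test and as an $(n+1)$-test, have ratio between $1$ and $\prod_{j\ge n}\beta_j/\beta_{j+1}=\beta_n$. Thus
\begin{equation}\label{e:equiv}
|\xi|_{n+1}\le|\xi|_n\le\beta_n|\xi|_{n+1}.
\end{equation}
From \eqref{e:rec}, \eqref{e:equiv} and $\gamma<1$ we obtain
\begin{equation}\label{e:isom}
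|s_i\xi|_n=|\xi|_n,\qquad|h_1\xi|_n=|\xi|_{n+1},\qquad|h_2\xi|_n=\beta_n|\xi|_{n+1}.
\end{equation}
Let $\mc B_\beta$ be the completion of $L_2$ in the operator norm for $|\cdot|_0$. It is contractive, by \eqref{e:rec} and \eqref{e:isom}.

\begin{lemma}\label{l:cross}
Let $\xi\in c_{00}(\Omega)$ and $n\ge0$. For all large $N$, we have $|c_N(\xi)\zeta|_n\le|\xi|_n|\zeta|_n$ for every $\zeta\in c_{00}(\Omega)$.
\end{lemma}

\begin{proof}
We may suppose that $\xi=\sum_j\lambda_je_{y_j}\ne0$. Choose $M\in\mathbb N$ with $\gamma^M\|\xi\|_1\le|\xi|_n$. Write $y_j=u_j\omega_{>N}$, let $l=\min_j|u_j|$, and split $u_j=v_ju_j'$ with $|v_j|=l$. If $|u_i|=|u_j|$, then $y_i$ and $y_j$ differ in only finitely many places. If $|u_i|\ne|u_j|$, they differ in infinitely many places, as $\omega$ is not eventually periodic. Since $l\to\infty$ with $N$, for large $N$ we conclude that
\begin{equation}\label{e:hamming}
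u_i'=u_j'\quad\text{whenever $v_i$ and $v_j$ differ in fewer than $M$ places.}
\end{equation}

Let $\rho$ be an $n$-test of length $l$ and height $k$. Then $\rho s_{v_j}=\mu_j1$ with $|\mu_j|\le\gamma^k$, so $\rho c_N(\xi)=\sum_j\lambda_j\mu_js_{u_j'}$. If $k\ge M$, then $\sum_j|\lambda_j\mu_j|\le|\xi|_n$. If $k<M$, then the words $v_j$ with $\mu_j\ne0$ agree outside the $k$ places where $\rho$ has an $h$-letter. By \eqref{e:hamming}, $\rho c_N(\xi)=\mu s_{u'}$ for a single word $u'$ and a scalar $\mu$. Applying this to $e_{\omega_{>N}}$ gives $|\mu|=\|\rho\xi\|_\infty\le|\xi|_n$.

In both cases \eqref{e:isom} and \eqref{e:equiv} yield $|\rho c_N(\xi)\zeta|_{n+k}\le|\xi|_n|\zeta|_n$. Now use \eqref{e:iter}.
\end{proof}

In the first part of the next proof, we deduce (P3) from a factorisation of idempotents. This device is due to Johnson and Phillips; see \cite[Proposition~2.12]{al}.

\begin{theorem}\label{t:sharp}
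The contractive completion $\mc B_\beta$ is purely infinite, and $\|a\|\le\|\psi\|^2\|\psi(a)\|$ for each $a\in\mc B_\beta$ and each non-zero continuous homomorphism $\psi$ from $\mc B_\beta$ to a Banach algebra. Moreover:
\begin{enumerate}
\item if $\beta_n=(n+4)/(n+3)$, then $\mc B_\beta$ satisfies \textup{(P3)} but not \textup{(P2)};
\item if $\beta_n=1$ for all $n$, then $\mc B_\beta$ satisfies \textup{(P1)} but not \textup{(P4)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a\in L_2$ with $\|a\|>1$. Choose $\xi$ with $|\xi|_0\le1$, a $0$-test $\rho_0$, of height $k$ say, and $y\in\Omega$ such that $(\rho_0a\xi|e_y)=1$. Fix a large $N$, and put $c=c_N(\xi)$ and $\rho=c_N(e_y)^*\rho_0$. Then $\rho$ is a $0$-test of height $k$, and Lemmas~\ref{l:columns} and~\ref{l:cross} give
\begin{equation}\label{e:factor}
\rho ac=1,\qquad\|c\|\le1.
\end{equation}
Let $q_m=h_1^m(h_1^*)^m$. This is an idempotent through which $1$ factors, and $\|q_m\|=1$ by \eqref{e:isom} and \eqref{e:iter}. Using \eqref{e:equiv} as well,
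\[ |q_m\rho\zeta|_0=|(h_1^*)^m\rho\zeta|_m\le\beta_m^k|(h_1^*)^m\rho\zeta|_{m+k}\le\beta_m^k|\zeta|_0\qquad(\zeta\in c_{00}(\Omega)). \]
Since $\psi(q_m)=\psi(q_m\rho)\psi(a)\psi(c)$ is a non-zero idempotent, $1\le\beta_m^k\|\psi\|^2\|\psi(a)\|$. Let $m\to\infty$. The stated inequality follows by homogeneity and density. Applied to quotient maps, it shows that $\mc B_\beta$ has no non-zero proper closed ideal. So the kernel of $\npi{\cdot}$ is zero, and $\mc B_\beta$ is purely infinite by Proposition~\ref{p:formula}.

(1) Note that $\beta_0=4/3<\sqrt2$, so this sequence is admissible. Let $b,c\in L_2$ have norm at most one, and put $\xi=(h_1^*)^mce_\omega$, so that $|\xi|_m\le1$. For large $N$, Lemma~\ref{l:columns} gives $\varphi(bq_mc)1=s_{w_N}^*bh_1^mc_N(\xi)$. By \eqref{e:isom} and Lemma~\ref{l:cross},
\[ |\varphi(bq_mc)|\,|\zeta|_0\le|c_N(\xi)\zeta|_m\le|\zeta|_m\qquad(\zeta\in c_{00}(\Omega)). \]
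For $\zeta=h_2^je_\omega$ we have $|\zeta|_n=\beta_n\cdots\beta_{n+j-1}=(n+j+3)/(n+3)$. Letting $j\to\infty$ gives $\npi{q_m}\le3/(m+3)$. Thus $\Cpi(q_m)\to\infty$, and (P1) fails. By Theorem~\ref{t:dichotomy}, so does (P2).

(2) Now the norms $|\cdot|_n$ coincide, so $\|\rho\|\le1$ in \eqref{e:factor}. Hence $\npi{\cdot}=\|\cdot\|$, and (P1) holds. We have $\|h_1^n\|=1$ while $\|h_1^n\|_p=2^{n(1/p-1/2)}$, so (P4) could hold only with $p=2$. But $g=s_1+\frac13s_2$ has norm one by \eqref{e:rec}, while $\|g^n\|_2=(10/9)^{n/2}\to\infty$.
\end{proof}

\section{Ideals and derivations for the $\ell^1$-completion}\label{s:l1}

The unit ball of $\mc Q_d$ is the closed absolutely convex hull of the monomials. As in \cite[Section~3]{dh}, a bounded function $f$ on the monomials extends to a bounded functional on $\mc Q_d$, of norm $\sup|f|$, if and only if
\begin{equation}\label{e:dual}
f(s_us_v^*)=\sum_{i=1}^df(s_{ui}s_{vi}^*)\qquad\text{for all words }u,v.
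\end{equation}
Within a word, $i^k$ denotes the letter $i$ repeated $k$ times.

\subsection{The ultrapowers have many nilpotent ideals}
For $k\ge1$, let $\tau_k(s_us_v^*)$ be $1$ if $u=v1^k$, and $0$ otherwise. This satisfies \eqref{e:dual}, and so defines a norm-one functional; $\tau_1$ is the trace found in \cite[Section~4]{dh}. Checking on monomials, we see that $\tau_k(s_ixs_j^*)=\delta_{ij}\tau_k(x)$. Inserting $1=\sum_js_js_j^*$ then gives $\tau_k(s_ix)=\tau_k(xs_i)$ and $\tau_k(xs_i^*)=\tau_k(s_i^*x)$. Hence each $\tau_k$ is a trace. Put
\[ a_{k,n}=d^{-n}\sum_{|u|=n}s_us_1^ks_u^*, \]
so that $\|a_{k,n}\|=\tau_k(a_{k,n})=1$.

\begin{lemma}\label{l:small}
Let $b\in\mc Q_d$ and $k,l,n\ge1$. Then $\|a_{k,n}ba_{l,n}\|\le d^{-n}\|b\|$. If $k\ne l$, then also $|\tau_l(a_{k,n}b)|\le d^{-n}\|b\|$.
\end{lemma}

\begin{proof}
We may assume that $b=s_vs_w^*$. Suppose that $|u|=|u'|=n$ and $s_u^*bs_{u'}\ne0$. Then there is an infinite word $y$ such that $u$ is a prefix of $vy$ and $u'$ is a prefix of $wy$. So $u'$ determines $u$ if $|v|\ge|w|$, and $u$ determines $u'$ otherwise. Hence $a_{k,n}ba_{l,n}$ is $d^{-2n}$ times a sum of at most $d^n$ monomials.

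Next, $\tau_l(a_{k,n}b)=d^{-n}\sum_{|u|=n}\tau_l(s_1^ks_u^*bs_u)$. A non-zero term requires $k+|v|-|w|=l$, so $|v|\ne|w|$. It also requires $u$ to be a common prefix of $vy$ and $wy$ for some $y$. If $|v|>|w|$, the letters of $u$ then satisfy $u_i=v_i$ for $i\le|v|$, and $u_i=u_{i-|v|+|w|}$ for $i>|v|$. This determines $u$. The case $|w|>|v|$ is symmetric. So at most one term is non-zero, and it has modulus at most one.
\end{proof}

\begin{theorem}\label{t:ideals}
For $a\in\mc Q_d$, acting on $\ell^2(\Omega)$, we have
\[ \Cpi(a)^{-1}=\sup_{y,z\in\Omega}|(ae_y|e_z)|. \]
The ultrapower $(\mc Q_d)_{\mc U}$ has a unique maximal ideal, with purely infinite quotient. It has $2^{\mathfrak c}$ distinct closed ideals $\mc I$ with $\mc I^2=\{0\}$. In particular, it is neither semiprime nor semisimple.
\end{theorem}

\begin{proof}
In computing $\npi{a}$ we may restrict to monomials $b,c$. Then $ce_\omega$ and $b^*e_\omega$ range over $0$ and all the basis vectors. So the first two assertions follow from Proposition~\ref{p:formula}.

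Let $\mc D=(\mc Q_d)_{\mc U}$. For $t\in[1,2]$, let $z_t\in\mc D$ be the class of $(a_{\lfloor tn\rfloor,n})_n$, and define a bounded trace on $\mc D$ by $\sigma_t((x_n))=\lim_{\mc U}\tau_{\lfloor tn\rfloor}(x_n)$. Then $\sigma_t(z_t)=1$. By Lemma~\ref{l:small}, $z_t\mc Dz_r=\{0\}$ for all $t,r$, and $\sigma_r$ vanishes on $\mc Dz_t\mc D$ when $r\ne t$. For $S\subseteq[1,2]$, let $\mc I_S$ be the closed ideal generated by $\{z_t:t\in S\}$. Then $\mc I_S^2=\{0\}$, and $z_t\in\mc I_S$ if and only if $t\in S$.
\end{proof}

As $(\mc Q_d)_{\mc U}$ has cardinality $\mathfrak c$, this is the largest possible number of ideals.

\subsection{The algebra $\mc Q_d$ is not weakly amenable}
A Banach algebra $\mc B$ is \emph{weakly amenable} if every bounded derivation $\mc B\to\mc B^*$ is inner, where $(a\cdot f\cdot b)(x)=f(bxa)$. Amenable algebras are weakly amenable. Gourdeau and White \cite[Theorem~6.7]{gw} showed that the $\ell^1$-algebra of the Cuntz semigroup is not weakly amenable. This does not by itself decide the matter for its quotient $\mc Q_d$, for which we give an explicit derivation.

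\begin{theorem}\label{t:amenable}
The Banach algebra $\mc Q_d$ is not weakly amenable, and hence not amenable.
\end{theorem}

\begin{proof}
Let $f(s_us_v^*)$ be $1$ if $v=2^j$ and $u=1v$ for some $j\ge0$, and $0$ otherwise. This satisfies \eqref{e:dual}, so $f\in\mc Q_d^*$. The assignments
\[ \partial(s_i)=f\cdot s_i,\qquad\partial(s_i^*)=-s_i^*\cdot f \]
are compatible with the relations of $L_d$, and so define a derivation $\partial\colon L_d\to\mc Q_d^*$. For a word $w$ and a monomial $x=s_ys_z^*$,
\[ \partial(s_w)(x)=\sum f(s_vxs_u),\qquad\partial(s_w^*)(x)=-\sum f(s_u^*xs_v^*), \]
where both sums are over the splittings $w=uv$ with $v\ne\emptyset$. In a non-zero term of the first sum, $v$ consists of a letter $1$ followed by a (possibly empty) string of $2$s. At most one suffix of $w$ has this form. In a non-zero term of the second sum, $y$ consists of $u$ followed by a word of this form, which determines $u$.

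Thus $\|\partial(s_w)\|\le1$ and $\|\partial(s_w^*)\|\le1$. So $\partial$ has norm at most $2$ on each monomial, and extends to a bounded derivation on $\mc Q_d$. Every value of an inner derivation vanishes at $1$, whereas $\partial(s_1)(1)=f(s_1)=1$.
\end{proof}

We close with a question. The proof of Theorem~\ref{t:dichotomy} uses the unit, in particular to know that the ultrapower is semisimple. Is there an analogous dichotomy for non-unital Banach algebras whose ultrapowers are topologically simple?

\end{document}
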